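\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\Alg}{T\mbox{-}\mathit{Alg}}
\newcommand{\Oplax}{\mathit{Oplax}}
\newcommand{\Cones}{\mathit{Cones}}
\newcommand{\Lax}{\mathit{Lax}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Limit lifting in 2-dimensional monad theory\\ by transport of structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Szyld's theorem on the lifting of $\sigma$-$\omega$-op-limits to the $2$-categories of algebras and weak morphisms of a $2$-monad $T$. We observe that $T$ acts on the presheaf of underlying cones of a diagram of algebras, whether or not a limit exists, and that this action determines the cones of algebras. A limit is an isomorphism between this presheaf and a representable one. Transporting the action along it gives the algebra structure and the whole universal property at once. The proof also yields a necessary and sufficient condition for lifting with strict projections.
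\end{abstract}

\section{Introduction} \label{sec:intro}

Let $T$ be a $2$-monad on a $2$-category $\K$. Which limits of $\K$ can be lifted to the $T$-algebras depends on the morphisms that are allowed between them.

\begin{itemize}
\item With strict morphisms all limits lift, as they do for any enriched monad \cite{D}.
\item With pseudomorphisms, lax limits and pseudolimits lift \cite[Theorem 2.6]{BKP}.
\item With lax morphisms, oplax limits lift \cite[Theorem 4.8]{Llax}.
\end{itemize}

Szyld \cite[Theorem 5.1]{Sz} found a theorem from which all three results follow. In it, the structural $2$-cells of the morphisms belong to one family of $2$-cells of $\K$, and some of those of the cones belong to another. We prove this theorem here, in its full generality, as Theorem \ref{teo:main}.

The proof in \cite{Sz}, which is adapted to PIE limits in \cite{SzPIE}, builds the lifted limit piece by piece. It applies the universal property in $\K$ four times, to obtain the algebra structure, the arrow induced by a cone, the structural $2$-cell of that arrow, and the $2$-cell induced by a morphism of cones. Two algebra axioms, two morphism axioms and one $2$-cell axiom must then be verified by cancelling the limit cone. Lack and Shulman \cite{LS} take another route, with the different aim of characterizing the limits that lift for every $T$. It passes through categories enriched in full embeddings and through the comonads that classify weak transformations, and it does not treat arbitrary families of $2$-cells.

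Our starting point is that a lax morphism into an algebra $(C,c)$ is defined using only the presheaf $\K(-,C)$ and the operation $x \mapsto c\,Tx$. The presheaf of cones has an operation of the same kind, and the lax morphisms into it are the cones of algebras. A limit makes the two presheaves isomorphic, and isomorphic structures receive the same lax morphisms. Thus the universal property is used once, the four constructions become one, and no axiom has to be verified by cancelling the limit cone. Compatibility with a family of $2$-cells enters only at the end, in passing to a full subcategory.

The ingredients are known. Lemma \ref{lem:yoneda} is the $2$-categorical form of Linton's description of algebras as presheaves on the Kleisli category with representable restriction \cite{Lin} (see also \cite{St}), written with an extension operator in the manner of \cite{MW}. Definition \ref{de:action} rests on the description of lax morphisms as lax descent data \cite{LN}. Steps 1 and 2 of our proof establish the part that we need of Lack's isomorphism between oplax diagrams of algebras and algebras in oplax diagrams \cite{Lps}, which is recalled in \cite[\S 2.2]{LS} and is central there. Formula \eqref{eq:sharp} for the limit cone, and the two readings of \eqref{eq:key}, also occur in \cite{Sz}. Our contribution is to apply these to the presheaf of cones before the limit is introduced, so that the rest is the Yoneda lemma.

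Sections \ref{sec:morphisms} and \ref{sec:limits} contain the definitions and that lemma, and Section \ref{sec:lifting} contains the proof. No result of the papers above is assumed.

\section{Weak morphisms and actions on presheaves} \label{sec:morphisms}

Throughout, $(T,m,i)$ is a $2$-monad on $\K$ and algebras are strict. We write horizontal composition by juxtaposition and vertical composition by $\circ$. A \emph{family of $2$-cells} is always understood to contain the identities and to be stable under both compositions. Given an algebra $(C,c)$, we put $x^\sharp = c\,Tx$ for every arrow or $2$-cell $x$ of $\K(X,C)$.

\begin{definition} \label{de:lax}
A lax morphism $(x,\ov{x}) \colon (E,e) \to (C,c)$ is an arrow $x \colon E \to C$ together with
\begin{equation} \label{eq:lax}
\ov{x} \colon x^\sharp \to xe \qquad \mbox{such that} \qquad
\ov{x}\, i_E = \id_x, \qquad
\ov{x}\, m_E = (\ov{x}\, Te) \circ \ov{x}^{\,\sharp}.
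\end{equation}
An algebra $2$-cell $(x,\ov{x}) \Rightarrow (y,\ov{y})$ is a $2$-cell
\begin{equation} \label{eq:cell}
\alpha \colon x \to y \qquad \mbox{such that} \qquad
\ov{y} \circ \alpha^\sharp = (\alpha e) \circ \ov{x}.
\end{equation}
These form a $2$-category $\Alg_\ell$, in which $2$-cells compose as in $\K$ and
\begin{equation} \label{eq:comp}
(g,\ov{g})(x,\ov{x}) = \big(gx,\ (g\,\ov{x}) \circ (\ov{g}\,Tx)\big).
\end{equation}
Let $\Omega'$ be a family of $2$-cells of $\K$. We call $(x,\ov{x})$ an $\omega$-morphism with respect to $\Omega'$ if $\ov{x} \in \Omega'$, and strict if $\ov{x}$ is an identity. The $\omega$-morphisms, with all the algebra $2$-cells between them, form a sub-$2$-category $\Alg_\omega^{\Omega'}$. We denote its forgetful $2$-functor to $\K$ by $U$.
\end{definition}

By a \emph{presheaf} we mean a $2$-functor $P \colon \K^{op} \to \Cat$, with no restriction on the size of its values. For an object or arrow $x$ of $PX$, and an arrow or $2$-cell $u$ of $\K(Y,X)$, we write $xu$ for the result of applying $Pu$ to $x$.

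\begin{definition} \label{de:action}
An action of $T$ on a presheaf $P$ is a family of functors $(-)^\sharp \colon PX \to PTX$ such that, for all $x$ and $u$ as above,
\[
(xu)^\sharp = x^\sharp\, Tu, \qquad x^\sharp\, i_X = x, \qquad x^\sharp\, m_X = x^{\sharp\sharp}.
\]
Given an action and an algebra $(E,e)$, the category $\Lax(E,P)$ has as objects the pairs of an object $x$ of $PE$ and an arrow $\ov{x}$ of $PTE$ as in \eqref{eq:lax}. Its arrows are the arrows $\alpha$ of $PE$ as in \eqref{eq:cell}.
\end{definition}

Only the presheaf and its action appear in this definition. Hence an isomorphism of presheaves $\varphi \colon P \to Q$ that commutes with the actions gives an isomorphism $\Lax(E,P) \cong \Lax(E,Q)$, sending $(x,\ov{x})$ to $(\varphi x, \varphi \ov{x})$ and $\alpha$ to $\varphi\alpha$.

\begin{lemma} \label{lem:yoneda}
The formula $x^\sharp = l\,Tx$ is a bijection between algebra structures $l$ on an object $L$ and actions on $\K(-,L)$. Under it, $\Lax(E,\K(-,L)) = \Alg_\ell((E,e),(L,l))$.
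\end{lemma}

\begin{proof}
The first axiom of an action holds exactly when $x^\sharp = l\,Tx$ for some arrow $l \colon TL \to L$, necessarily $l = (\id_L)^\sharp$. In that case, since $i$ and $m$ are $2$-natural,
\[
x^\sharp\, i_X = (l\, i_L)\, x, \qquad
x^\sharp\, m_X = (l\, m_L)\, T^2x, \qquad
x^{\sharp\sharp} = (l\, Tl)\, T^2x.
\]
So the other two axioms hold if $l\,i_L = \id_L$ and $l\,m_L = l\,Tl$, and taking $x = \id_L$ gives the converse. The last assertion is Definition \ref{de:lax}.
\end{proof}

\section{$\sigma$-$\omega$-op-limits} \label{sec:limits}

We recall the definitions of \cite{Gray} and \cite[\S 3]{Sz}. Let $F,G \colon \A \to \B$ be $2$-functors. An \emph{oplax transformation} $\theta \colon F \to G$ has arrows $\theta_A \colon FA \to GA$ and, for $f \colon A \to B$, $2$-cells $\theta_f \colon \theta_B\, Ff \Rightarrow Gf\, \theta_A$. For $g \colon B \to C$ and $\gamma \colon f \Rightarrow f'$ they satisfy
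\begin{equation} \label{eq:oplax}
\theta_{\id} = \id, \qquad
\theta_{gf} = (Gg\,\theta_f) \circ (\theta_g\, Ff), \qquad
\theta_{f'} \circ (\theta_B\, F\gamma) = (G\gamma\, \theta_A) \circ \theta_f.
\end{equation}
A \emph{modification} $\rho \colon \theta \to \theta'$ has $2$-cells $\rho_A \colon \theta_A \Rightarrow \theta'_A$ with $(Gf\,\rho_A) \circ \theta_f = \theta'_f \circ (\rho_B\, Ff)$. These form a $2$-category $\Oplax(\A,\B)$, in which modifications compose componentwise and
\begin{equation} \label{eq:oplaxcomp}
(\psi\theta)_A = \psi_A\theta_A, \qquad
(\psi\theta)_f = (\psi_f\,\theta_A) \circ (\psi_B\,\theta_f).
\end{equation}
We write $\triangle \colon \B \to \Oplax(\A,\B)$ for the constant diagram $2$-functor.

\begin{definition} \label{de:limit}
Let $\Sigma$ be a family of arrows of $\A$ and $\Omega$ a family of $2$-cells of $\B$. A $\sigma$-$\omega$-op-cone for $F$ with vertex $X$, or simply a cone, is an oplax transformation $\theta \colon \triangle X \to F$ with $\theta_f \in \Omega$ for all $f \in \Sigma$. Cones and all the modifications between them form a category $\Cones(X,F)$, and precomposition makes $\Cones(-,F)$ a presheaf on $\B$.

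A cone $\pi$ with vertex $L$ is a $\sigma$-$\omega$-op-limit if $\pi_* \colon \B(-,L) \to \Cones(-,F)$, $h \mapsto \pi h$, is an isomorphism. The $\pi_A$ are its projections. The limit is compatible with a family $\Omega'$ if, for every $2$-cell $\beta$ of every $\B(X,L)$,
\begin{equation} \label{eq:compatible}
\beta \in \Omega' \quad \Longleftrightarrow \quad \pi_A \beta \in \Omega' \mbox{ for all } A.
\end{equation}
\end{definition}

\begin{remark} \label{rem:pointwise}
Applied componentwise, $T$ is a $2$-monad on $\Oplax(\A,\K)$. Explicitly, $(T\theta)_A = T\theta_A$, $(T\theta)_f = T\theta_f$ and $(T\rho)_A = T\rho_A$, while $i_F$ and $m_F$ have components $i_{FA}$, $m_{FA}$ and identity $2$-cells. Indeed the $2$-functor $T$ preserves all the equations above. The $2$-naturality of $i_F$ and $m_F$ is that of $i$ and $m$ at $\theta_A$, $\theta_f$ and $\rho_A$, and the monad laws hold componentwise. Clearly $\triangle$ commutes with $T$, $i$ and $m$.
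\end{remark}

\section{Lifting weak limits by transport of structure} \label{sec:lifting}

We can now state and prove \cite[Theorem 5.1]{Sz}. For a $2$-functor $\ov{F} \colon \A \to \Alg_\omega^{\Omega'}$ we write $F = U\ov{F}$, $\ov{F}A = (FA,a_A)$ and $\ov{F}f = (Ff,a_f)$.

\begin{theorem} \label{teo:main}
Let $\Sigma$ be a family of arrows of $\A$, let $\Omega$, $\Omega'$, $\Omega''$ be families of $2$-cells of $\K$, and let $\ov{F} \colon \A \to \Alg_\omega^{\Omega'}$ be a $2$-functor. Suppose that
\begin{enumerate}
\item[(a)] $T(\Omega) \subseteq \Omega$, and $a_f \in \Omega$ for all $f \in \Sigma$;
\item[(b)] $F$ has an $\Omega'$-compatible $\sigma$-$\omega$-op-limit $(L,\pi)$ with respect to $\Sigma$ and $\Omega$.
\end{enumerate}
Then $L$ has an algebra structure for which the $\pi_A$ are strict morphisms and $\pi$ is a $\sigma$-$\omega$-op-limit of $\ov{F}$ in $\Alg_\omega^{\Omega'}$, with respect to $\Sigma$ and the family $\ov{\Omega}$ of algebra $2$-cells that lie in $\Omega$. In particular this limit exists and $U$ preserves it.

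If $(L,\pi)$ is also $\Omega''$-compatible, the projections jointly detect $\Omega''$-ness: a morphism into $L$ is an $\omega$-morphism with respect to $\Omega''$ whenever all its composites with the $\pi_A$ are.
\end{theorem}

\begin{proof}
Let $P = \Cones(-,F)$. We regard $\ov{F}$ as a diagram in $\Alg_\ell$ until the last paragraph.

\medskip
\noindent\emph{1. $T$ acts on $P$.}
The $a_A$ and $a_f$ form an oplax transformation $a \colon TF \to F$. Indeed, the equations \eqref{eq:oplax} say that $\ov{F}$ preserves identities, that it preserves composition \eqref{eq:comp}, and that each $F\gamma$ satisfies \eqref{eq:cell}. Moreover $a\,i_F = \id_F$ and $a\,m_F = a\,Ta$. At an object $A$ these are the algebra axioms for $a_A$, and at an arrow $f$ they are, by \eqref{eq:oplaxcomp}, the equations \eqref{eq:lax} for $(Ff,a_f)$.

So $(F,a)$ is an algebra in $\Oplax(\A,\K)$. By Lemma \ref{lem:yoneda} in that $2$-category, $\theta^\sharp = a\,T\theta$ is an action on the presheaf represented by $F$, and hence on its restriction along $\triangle$. We have
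\begin{equation} \label{eq:sharp}
(\theta^\sharp)_A = (\theta_A)^\sharp, \qquad
(\rho^\sharp)_A = (\rho_A)^\sharp, \qquad
(\theta^\sharp)_f = (a_f\, T\theta_A) \circ (a_B\, T\theta_f).
\end{equation}
If $\theta$ is a cone and $f \in \Sigma$, both factors of $(\theta^\sharp)_f$ lie in $\Omega$ by (a). So the action restricts to $P$.

\medskip
\noindent\emph{2. For every algebra $(E,e)$, $\Cones((E,e),\ov{F}) = \Lax(E,P)$.}
Equations between algebra $2$-cells can be read in $\K$. A cone for $\ov{F}$ is therefore an object $\theta$ of $PE$, together with $2$-cells $\ov{\theta}_A$ such that each $(\theta_A,\ov{\theta}_A)$ satisfies \eqref{eq:lax} and each $\theta_f$ is an algebra $2$-cell $(\theta_B,\ov{\theta}_B) \Rightarrow (Ff,a_f)(\theta_A,\ov{\theta}_A)$. By \eqref{eq:cell} and \eqref{eq:comp} the last condition is
\begin{equation} \label{eq:key}
(Ff\, \ov{\theta}_A) \circ
\underbrace{(a_f\, T\theta_A) \circ (a_B\, T\theta_f)}_{(\theta^\sharp)_f}
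= (\theta_f\, e) \circ \ov{\theta}_B,
\end{equation}
which says that $\ov{\theta}$ is a modification $\theta^\sharp \to \theta e$. A morphism of cones for $\ov{F}$ is an arrow of $PE$ whose components satisfy \eqref{eq:cell}. Since all the operations on modifications are componentwise, \eqref{eq:lax} and \eqref{eq:cell} hold at every $A$ exactly when they hold in $P$. This proves the claim.

\medskip
\noindent\emph{3. Transport.}
Transport the action on $P$ along the isomorphism $\pi_* \colon \K(-,L) \to P$. By Lemma \ref{lem:yoneda} the result is an algebra structure $l$ on $L$, and for every algebra $(E,e)$ we get
\begin{equation} \label{eq:iso}
\Alg_\ell((E,e),(L,l)) = \Lax(E,\K(-,L)) \cong \Lax(E,P) = \Cones((E,e),\ov{F}),
\end{equation}
given by $(h,\ov{h}) \mapsto (\pi h, \pi \ov{h})$ and $\alpha \mapsto \pi\alpha$. The identity of $(L,l)$ goes to the cone $(\pi,\id)$, whose projections are strict. By \eqref{eq:comp}, the isomorphism \eqref{eq:iso} is composition with this cone, which is therefore a limit in $\Alg_\ell$.

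Finally, the composite of $(h,\ov{h})$ with the projection at $A$ has structural $2$-cell $\pi_A \ov{h}$. So \eqref{eq:compatible} for $\Omega''$ gives the detection of $\Omega''$-ness. For $\Omega'$, it shows that \eqref{eq:iso} restricts to an isomorphism between the full subcategories of $\omega$-morphisms and of cones whose components are $\omega$-morphisms. This is the universal property in $\Alg_\omega^{\Omega'}$.
\end{proof}

Hypothesis (a) was used only to see that $P$ is closed under $(-)^\sharp$, and this lets us replace it by an exact condition.

\begin{corollary} \label{coro:exact}
Assume only (b). The conclusion of Theorem \ref{teo:main} holds if and only if
\[
(a_f\, T\pi_A) \circ (a_B\, T\pi_f) \in \Omega \qquad \mbox{for all } f \colon A \to B \mbox{ in } \Sigma,
\]
and the algebra structure on $L$ is then unique.
\end{corollary}

\begin{proof}
The condition says that $\pi^\sharp$ is a cone. Every cone has the form $\pi h$, and $(\pi h)^\sharp = \pi^\sharp\, Th$, so the condition implies that $P$ is closed under $(-)^\sharp$. Conversely, let $l$ make the $\pi_A$ strict and the $\pi_f$ algebra $2$-cells. Then $(\pi^\sharp)_A = \pi_A l$, and $(\pi^\sharp)_f = \pi_f\, l$ by \eqref{eq:key}. So $\pi^\sharp = \pi l$ is a cone, and this equation determines $l$.
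\end{proof}

\begin{remark}
In \cite{Sz} the algebra axioms for $l$ are deduced from the projections being jointly monic. For arrows this need not hold. The oplax limit of the identity functor of a category, seen as a diagram with one arrow, is its arrow category, and an arrow is not determined by its domain and codomain. The argument of \cite{Sz} is easily completed by checking the axioms at the $2$-cells $\pi_f$ as well. In the proof above the question does not arise.
\end{remark}

\begin{remark}
Let $\Omega_s \subseteq \Omega_p \subseteq \Omega_\ell$ be the identities, the invertible $2$-cells and all the $2$-cells of $\K$. Each of these families is stable under $T$. Every limit is compatible with each of them, because a modification is an identity, or is invertible, exactly when its components are. So if $\Omega' \subseteq \Omega$ are chosen among these three, Theorem \ref{teo:main} applies whenever the limit of $F$ exists. The results listed in Section \ref{sec:intro} follow from these cases by writing weighted limits as conical ones and, for pseudomorphisms, by duality; see \cite[\S 5]{Sz}.
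\end{remark}

\end{document}
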